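\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Floer number of a graph from completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_{G,d}$ be the space of nondegenerate realizations in $\R^d$ of a graph $G$ on $n$ vertices. Belotti, Lerario and Newman proved that for $d\geq\binom n2+2$ the reduced Betti numbers of $W_{G,d}$ form at most $n-1$ clusters, which move with $d$ but keep their shape. Their sum is therefore eventually constant, and this defines the Floer number of $G$.

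We give a short proof of this theorem, valid for all $d\geq n-1$. It consists in examining the fibers of the two projections of a set defined by one quadratic inequality. No approximation is needed and there are no differentials to compute. Each cluster turns out to be the compactly supported cohomology of an explicit semialgebraic set that does not depend on $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with vertex set $\{1,\ldots,n\}$, where $n\geq2$. For $i<j$ put $\sigma_{ij}=-1$ if $ij$ is an edge of $G$, and $\sigma_{ij}=+1$ if it is not. The space of \emph{nondegenerate realizations} of $G$ in $\R^d$ is the open set
\[
W_{G,d}=\left\{(p_1,\ldots,p_n)\in\R^{d\times n}\ \middle|\ \sigma_{ij}\left(\|p_i-p_j\|^2-1\right)>0\ \text{ for all } i<j\right\}.
\]
Its connected components are called \emph{chambers}, or \emph{rigid isotopy classes}. Their topology was studied by Belotti, Lerario and Newman in \cite{BLN}. Throughout, homology and cohomology have coefficients in $\Z_2$. We write $P_Y(t)$ for the Poincar\'e polynomial of a space $Y$ and $b(Y)=P_Y(1)$ for its total Betti number.

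\subsection{The Floer number of a graph}
When $G$ consists of two isolated vertices, $W_{G,d}$ is homotopy equivalent to $S^{d-1}$: increasing $d$ moves its homology without changing the amount of it. The main result of \cite{BLN} is that every graph behaves in this way. We prove it in the following form.

\begin{theorem}\label{thm:floer}
For every graph $G$ on $n$ vertices there are polynomials $Q_{G,1},\ldots,Q_{G,n-1}$, independent of $d$ and of degree at most $\binom n2+1$, such that for all $d\geq n-1$
\[
P_{W_{G,d}}(t)=1+\sum_{\ell=1}^{n-1}t^{\ell d-\binom n2-1}\,Q_{G,\ell}(t).
\]
In particular, for all such $d$ the total Betti number $b(W_{G,d})$ equals the constant $\beta(G)=1+\sum_{\ell}Q_{G,\ell}(1)$, the \emph{Floer number} of $G$.
\end{theorem}

For $d\geq\binom n2+2$ this is \cite[Theorem 7]{BLN}. It is conjectured there that the formula holds whenever $W_{G,d}$ is nonempty, and the range $d\geq n$ is singled out as a first step. Theorem \ref{thm:floer} covers that range. We do not address the conjecture for $d<n-1$.

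The polynomials can be described explicitly. Set $m=n-1$ and $N=\binom n2$. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$, and put $e_n=0$ and $u_{ij}=e_i-e_j$. To a vector of weights $\omega=(\omega_{ij})_{i<j}\in\R^N_{\geq0}$ we attach a symmetric $m\times m$ matrix and a number:
\[
M_\omega=\sum_{i<j}\omega_{ij}\sigma_{ij}\,u_{ij}u_{ij}^T-\one_m,
\qquad
c_\omega=m+\sum_{i<j}\omega_{ij}\sigma_{ij}.
\]
Writing $\ind^+$ for the number of positive eigenvalues, we define for $0\leq\ell\leq m$
\[
\Omega_\ell=\left\{\omega\in\R^N_{\geq0}\ \middle|\ \det M_\omega\neq0,\quad \ind^+(M_\omega)=\ell,\quad c_\omega+\tr M_\omega^{-1}\geq0\right\}.
\]
These semialgebraic sets do not involve $d$. Theorem \ref{thm:floer} follows from the next statement, in which $H^*_c$ is cohomology with compact supports.

\begin{theorem}\label{thm:split}
For all $d\geq n-1$ and all $k$,
\[
H_k(W_{G,d})\cong\bigoplus_{\ell=0}^{n-1}H_c^{\ell d-k}(\Omega_\ell).
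\]
Moreover, $\Omega_0$ is nonempty, compact and convex.
\end{theorem}

The proof in \cite{BLN} first replaces $W_{G,d}$ by a compact subset of a sphere, depending on a small parameter. It then extends the spectral sequence of \cite{Agrachev,AL} to this possibly degenerate system of quadrics, and shows with Stiefel--Whitney classes that the second differential vanishes. The higher differentials vanish for reasons of degree, which is the source of the bound $\binom n2+2$. Finally, an $n$-th cluster is excluded by a separate theorem, proved with a nerve lemma.

We keep one idea from that approach, due to Agrachev \cite{Agrachev} (see also \cite{AL,Quadratic}): combine the inequalities with Lagrange multipliers $\omega$, and sort the multipliers by the index of the resulting quadratic form. The differentials record how the regions of constant index are attached to one another along the set of singular forms. Our observation is that a linear term can be added to the combined inequality so that \emph{singular forms contribute nothing}. The nonsingular forms of different indices are not attached to one another at all, so completing the square gives a direct sum.

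We are not aware of an earlier use of this linear term, but the devices around it are classical. Discarding fibers that are closed half-lines is the mechanism of the Fourier--Sato transform \cite[\S3.7]{KS}. The linear term comes from a fixed isometric embedding $\R^m\to\R^d$, and such an embedding also underlies Miller's splitting of Stiefel manifolds \cite{Miller}, which Theorem \ref{thm:split} resembles. No result from \cite{BLN,Agrachev,AL,Quadratic,Miller} is used in our proofs.

\subsection{Homotopy groups}
The other theorem of \cite{BLN} on the regime $d\to\infty$ also has a short proof. We include it, although it is independent of the results above.

\begin{theorem}\label{thm:conn}
If $k\geq0$ and $d\geq k+n$, then $W_{G,d}$ is $k$-connected.
\end{theorem}

For $d\geq k+n+1$ this is \cite[Theorem 2]{BLN}. The enumerative results of that paper, which concern $n\to\infty$, are not considered here.

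\section{Preliminaries}

\subsection{Geometric graphs and Gram matrices}
From now on $d\geq m=n-1$. We give $\R^{d\times m}$ the scalar product $\langle X,Y\rangle=\tr(X^TY)$ and fix a matrix $J\in\R^{d\times m}$ with $J^TJ=\one_m$. Translating $p_n$ to the origin identifies $W_{G,d}$ with $\R^d\times W$, where
\[
W=\left\{X\in\R^{d\times m}\ \middle|\ q_{ij}(X)>0\text{ for all }i<j\right\},
\qquad q_{ij}(X)=\sigma_{ij}\left(\|Xu_{ij}\|^2-1\right).
\]
So it is enough to study $W$. That $W$ is nonempty goes back to Maehara \cite{Maehara}; here is the form of this fact that we need.

\begin{lemma}\label{lem:gram}
The set $C$ of positive definite $m\times m$ matrices $A$ with $\sigma_{ij}(u_{ij}^TAu_{ij}-1)>0$ for all $i<j$ is convex and nonempty. In particular $W\neq\emptyset$.
\end{lemma}

\begin{proof}
Convexity is clear. By polarization, $A\mapsto(u_{ij}^TAu_{ij})_{i<j}$ is a linear isomorphism from the symmetric matrices to $\R^N$. The preimage of $(1,\ldots,1)$ is the Gram matrix $A_0$ of a regular simplex, which is positive definite. Hence for small $\epsilon>0$ the preimage $A$ of $(1+\epsilon\sigma_{ij})_{i<j}$ lies in $C$, and $JA^{1/2}\in W$.
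\end{proof}

\subsection{Cohomology with compact supports}
All our spaces are locally closed semialgebraic sets and all maps are continuous. Call $Y$ \emph{negligible} if $H_c^*(Y)=0$. The empty set and the closed half-line $[0,\infty)$ are negligible, while Euclidean spaces are not. We use the following textbook facts; see \cite{Iversen} or \cite[Chapters II and III]{KS}.
\begin{enumerate}
\item[(C1)] For $Z\subset Y$ closed there is a long exact sequence
\[\cdots\to H_c^p(Y\setminus Z)\to H_c^p(Y)\to H_c^p(Z)\to H_c^{p+1}(Y\setminus Z)\to\cdots.\]
\item[(C2)] If all fibers of a map $f:Y\to B$ are negligible, then so is $Y$.
\item[(C3)] If $f:Y\to B$ is proper and its fibers are nonempty compact convex sets, then $H_c^*(Y)\cong H_c^*(B)$.
\item[(C4)] (Thom isomorphism.) If $E\to B$ is a vector bundle of rank $s$, then $H_c^{p}(E)\cong H_c^{p-s}(B)$.
\item[(C5)] (Poincar\'e duality.) If $Y$ is open in $\R^s$, then $H_k(Y)\cong H_c^{s-k}(Y)$.
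\end{enumerate}
Facts (C2) and (C3) are forms of the Vietoris--Begle theorem. Both come from the formula $(R^pf_!\Z_2)_b=H_c^p(f^{-1}(b))$, and (C2) needs neither properness nor local triviality. Also, a semialgebraic subset of $\R^N$ is a finite union of open simplices of dimension at most $N$ in a triangulation \cite[\S9.2]{BCR}. By (C1), if it is locally closed, its groups $H_c^p$ are finite dimensional and vanish for $p>N$.

\begin{lemma}\label{lem:discard}
\begin{enumerate}
\item[(a)] Let $Y$ be a subset of a vector space. If every line parallel to a fixed nonzero vector meets $Y$ in a closed half-line or not at all, then $Y$ is negligible.
\item[(b)] Let $f:Y\to B$ be a map and let $B'\subset B$ be locally closed. If the fibers over $B\setminus B'$ are negligible, then $H_c^*(Y)\cong H_c^*(f^{-1}(B'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply (C2) to the projection along the given vector. For (b), write $B'$ as a closed subset of an open set $U\subset B$. By (C2) the sets $f^{-1}(B\setminus U)$ and $f^{-1}(U\setminus B')$ are negligible, so (C1) gives $H_c^*(Y)\cong H_c^*(f^{-1}(U))\cong H_c^*(f^{-1}(B'))$.
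\end{proof}

\section{Homology of the chambers}

\subsection{A single quadratic inequality}
Consider the closed set
\[
T=\Big\{(X,\omega)\in\R^{d\times m}\times\R^N_{\geq0}\ \Big|\ \sum_{i<j}\omega_{ij}\,q_{ij}(X)\leq\|X+J\|^2\Big\}.
\]
We denote by $T^X\subset\R^N_{\geq0}$ and $T_\omega\subset\R^{d\times m}$ the fibers of its two projections, and we compute $H_c^*(T)$ from each projection in turn. The first computation uses only that $\|X+J\|^2$ is continuous and nonnegative. The second uses its linear term.

\begin{proposition}\label{prop:first}
$H_c^*(T)\cong H_c^*(W)$.
\end{proposition}

\begin{proof}
If $X\notin W$, then $q_{ij}(X)\leq0$ for some $i<j$. Every line parallel to the $\omega_{ij}$-axis then meets $T^X$ in a closed half-line or not at all, so $T^X$ is negligible. By Lemma \ref{lem:discard}(b) we may replace $T$ by its part over $W$.

For $X\in W$ the closed convex set $T^X$ contains $0$, and on it $0\leq\omega_{ij}\leq\|X+J\|^2/q_{ij}(X)$ for all $i<j$. These bounds are continuous on $W$, so the projection is proper over $W$ and (C3) applies.
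\end{proof}

\subsection{Completing the square}

\begin{proposition}\label{prop:second}
$H_c^p(T)\cong\bigoplus_{\ell=0}^mH_c^{p-(m-\ell)d}(\Omega_\ell)$.
\end{proposition}

\begin{proof}
Expanding the inequality that defines $T$, we get $T_\omega=\{X\mid F_\omega(X)\leq0\}$, where
\[
F_\omega(X)=\langle XM_\omega,X\rangle-2\langle J,X\rangle-c_\omega .
\]

Suppose first that $M_\omega$ is singular. Choose a unit vector $v\in\ker M_\omega$ and put $V=Jvv^T$. Then $VM_\omega=0$ and $\langle J,V\rangle=1$, so
\[
F_\omega(X+sV)=F_\omega(X)-2s\qquad\text{for all }X\text{ and all }s\in\R.
\]
Thus $T_\omega$ is negligible by Lemma \ref{lem:discard}(a).

Suppose next that $M_\omega$ is nonsingular. Let $\Pi_\pm$ be the orthogonal projections onto the sums of its positive and of its negative eigenspaces, and set
\[
Y_\pm=(X-JM_\omega^{-1})\,|M_\omega|^{1/2}\,\Pi_\pm,\qquad r_\omega=c_\omega+\tr M_\omega^{-1}.
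\]
The pair $(Y_+,Y_-)$ is a system of affine coordinates on $\R^{d\times m}$, depending continuously on $\omega$. Since $\langle J,JM_\omega^{-1}\rangle=\tr M_\omega^{-1}$, completing the square gives
\begin{equation}\label{eq:square}
F_\omega(X)=\|Y_+\|^2-\|Y_-\|^2-r_\omega .
\end{equation}
If $r_\omega<0$, then $Y_-\neq0$ on $T_\omega$, and the fibers of the map $(Y_+,Y_-)\mapsto(Y_+,Y_-/\|Y_-\|)$ on $T_\omega$ are closed half-lines. So $T_\omega$ is again negligible, by (C2).

By Lemma \ref{lem:discard}(b) we may therefore replace $T$ by its part over the locally closed set $\Omega=\{\det M_\omega\neq0,\ r_\omega\geq0\}$. The index is locally constant on nonsingular matrices, so $\Omega$ is the topological disjoint union of $\Omega_0,\ldots,\Omega_m$. For $\omega\in\Omega_\ell$ the rows of $Y_-$ range over the $(m-\ell)$-dimensional image of $\Pi_-$. Hence the pairs $(Y_-,\omega)$ form a vector bundle $E_\ell\to\Omega_\ell$ of rank $(m-\ell)d$. By \eqref{eq:square}, forgetting $Y_+$ maps the part of $T$ over $\Omega_\ell$ properly onto $E_\ell$, and the fibers are the nonempty closed balls $\{\|Y_+\|^2\leq\|Y_-\|^2+r_\omega\}$. Now apply (C3) and (C4).
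\end{proof}

\subsection{The Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By (C5) and the two propositions,
\[
H_k(W)\cong H_c^{md-k}(W)\cong H_c^{md-k}(T)\cong\bigoplus_{\ell=0}^mH_c^{\ell d-k}(\Omega_\ell).
\]
If $\omega\in\Omega_0$, then $F_\omega\leq0$ everywhere by \eqref{eq:square}. Conversely, if $F_\omega\leq0$ everywhere, then $T_\omega=\R^{d\times m}$ is not negligible, so $\omega\in\Omega$, and \eqref{eq:square} forces $\ind^+(M_\omega)=0$. Thus $\Omega_0=\bigcap_XT^X$. Every $T^X$ is closed, convex and contains $0$, and $T^X$ is compact for $X$ in the nonempty set $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floer}]
Define
\[
Q_{G,\ell}(t)=\sum_{p=0}^N\dim H_c^p(\Omega_\ell)\;t^{N+1-p},\qquad 1\leq\ell\leq n-1.
\]
This polynomial has degree at most $N+1$ and does not depend on $d$. In Theorem \ref{thm:split} the summand $\ell=0$ contributes $1$ to the Poincar\'e polynomial, because $\Omega_0$ is compact and contractible. Since $\Omega_\ell\subset\R^N$, a summand with $\ell\geq1$ contributes
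\[
\sum_{p=0}^N\dim H_c^p(\Omega_\ell)\,t^{\ell d-p}=t^{\ell d-N-1}Q_{G,\ell}(t).\qedhere
\]
\end{proof}

\begin{remark}
For $d\geq N+2$ different clusters occupy disjoint ranges of degrees, so the $Q_{G,\ell}$ can be read off from $P_{W_{G,d}}$. They therefore agree with the polynomials of \cite{BLN} and do not depend on the numbering of the vertices.
\end{remark}

\section{Connectivity of the chambers}

The general position step below is the one used in \cite{BLN}. The convexity of $C$ replaces the rest of the argument given there.

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Let $W^\circ\subset W$ be the set of matrices of rank $m$. The polar decomposition $X=UA^{1/2}$, with $A=X^TX$, identifies $W^\circ$ with $V_m(\R^d)\times C$, where $V_m(\R^d)$ is the Stiefel manifold of orthonormal $m$-frames. This manifold is $(d-m-1)$-connected \cite[Example 4.53]{Hatcher}, and $d-m-1=d-n\geq k$. By Lemma \ref{lem:gram}, $W^\circ$ is $k$-connected.

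The matrices of rank $s<m$ form a submanifold of $\R^{d\times m}$ of codimension $(d-s)(m-s)\geq d-m+1>k$. Since $W$ is open, transversality shows that every map $S^j\to W$ with $j\leq k$ is homotopic to a map into $W^\circ$, and hence to a constant.
\end{proof}

\section{Examples}

\begin{example}[$n=2$]
Here $\omega\in[0,\infty)$, $M_\omega=\sigma_{12}\omega-1$ and $r_\omega=\omega^2/(\sigma_{12}\omega-1)$, so $\Omega_0=\{0\}$. If $G$ is an edge, then $\Omega_1=\emptyset$ and $P_{W_{G,d}}=1$. Otherwise $\Omega_1=(1,\infty)$ and $P_{W_{G,d}}=1+t^{d-1}$, as expected.
\end{example}

\begin{example}[The last cluster]
If $M_\omega$ is positive definite, then $c_\omega=m+\tr((M_\omega+\one_m)A_0)>0$, with $A_0$ as in the proof of Lemma \ref{lem:gram}. Hence $\Omega_m$ is simply the set of $\omega\in\R^N_{\geq0}$ for which $M_\omega$ is positive definite.

Partition $\Omega_m$ according to the support $S$ of $\omega$. Each nonempty part is an open convex subset of $\R^S$, and $|S|\geq m$ because $M_\omega+\one_m$ has rank $m$. By (C1), $H_c^p(\Omega_m)=0$ for $p<m$. The other clusters lie in degrees at most $(m-1)d\leq m(d-1)$. So for $d\geq n-1$ we recover the bound from \cite{BLN} that $W_{G,d}$ has no homology above degree $(n-1)(d-1)$.

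If $G$ has an edge $ij$, then $M_\omega$ decreases as $\omega_{ij}$ grows. A line parallel to the $\omega_{ij}$-axis thus meets $\Omega_m$ in an interval $[0,a)$ or not at all, and $\Omega_m$ is negligible by (C2). Therefore $Q_{G,n-1}=0$ for every graph with at least one edge, in agreement with the computations for $n=3,4$ in \cite{BLN}.
\end{example}

\begin{thebibliography}{BCR98}

\bibitem[Agr88]{Agrachev}
A.~A. Agrachev, \emph{Topology of quadratic maps and Hessians of smooth maps}, Itogi Nauki i Tekhniki, Algebra. Topologiya. Geometriya \textbf{26} (1988), 85--124.

\bibitem[Agr13]{Quadratic}
A.~A. Agrachev, \emph{Quadratic cohomology}, arXiv:1301.2059.

\bibitem[AL12]{AL}
A.~Agrachev and A.~Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. (3) \textbf{105} (2012), 622--660.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

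\bibitem[BLN20]{BLN}
M.~Belotti, A.~Lerario and A.~Newman, \emph{Graph invariants from the topology of rigid isotopy classes}, arXiv:2008.03984. Published as \emph{Moduli spaces of geometric graphs}, Algebr. Geom. Topol. \textbf{24} (2024), 2039--2090. Our references are to the arXiv version of August 2020.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Ive86]{Iversen}
B.~Iversen, \emph{Cohomology of Sheaves}, Universitext, Springer, 1986.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Mae84]{Maehara}
H.~Maehara, \emph{Space graphs and sphericity}, Discrete Appl. Math. \textbf{7} (1984), 55--64.

\bibitem[Mil85]{Miller}
H.~Miller, \emph{Stable splittings of Stiefel manifolds}, Topology \textbf{24} (1985), 411--419.

\end{thebibliography}

\end{document}
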